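\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\F{{\mathbf F}}
\def\cC{{\mathcal C}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\CB}{CB}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title[Schur products and the rate of multiplicative codes]{A Freiman--Ruzsa theorem for Schur products and the rate of multiplicative codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cC$ be a linear code over $\F_q$, no two of whose coordinates are proportional, and let $\cC^{*t}$ be the span of the coordinatewise products of $t$ codewords. Assume that $\cC^{*t}$ has minimum distance at least two. For fixed $q$, we determine the exponential order of the largest possible rate of $\cC$: it is $q^{-(1+o(1))t/(q-1)}$. The same upper bound holds for every family of codes whose $t^{\text{th}}$ powers are asymptotically good. The previous bound for such families had order $1/t$.

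The main ingredient is a Freiman--Ruzsa theorem for codes. If $\dim \cC^{*2}\le L\dim\cC$, then a subcode of almost full dimension is supported on $q^{O(L\log^2(2L))}\dim \cC$ coordinates. Apart from the logarithms, this is best possible.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Suppose $\cC\subseteq\F_q^n$ is a linear code of dimension $k$, and $t$ is a positive integer. The Schur power $\cC^{*t}$ is the code spanned by the coordinatewise products $c_1c_2\cdots c_t$ with $c_i\in\cC$. Loosely speaking, one calls $\cC$ multiplicative of order $t$ when $\cC^{*t}$ still has a large minimum distance $d(\cC^{*t})$. A basic problem is to decide how large the rate $k/n$ of such a code can be. In particular, when the field is held fixed, how quickly must the rate decay with $t$?

The known upper bound does not see the field. Randriambololona's product Singleton bound \cite{ranSingleton} gives $k\le 1+(n-d)/t$ whenever $d=d(\cC^{*t})\ge t$, and Mirandola--Z\'emor \cite{MZ} obtained bounds of this type from a version of Kneser's theorem. In algebraic geometry, the Segre bound \cite{NT} and the results of \cite{LU} on Cayley--Bacharach sets are likewise linear in the degree. Reed--Solomon codes attain the product Singleton bound, and for square $q$, algebraic geometry codes of unbounded length come within a constant factor of it as long as $t$ is small compared to $\sqrt q$. Over $\F_2$, good codes with good squares were constructed in \cite{ranBinary}. The survey \cite{ranSurvey} sets out the asymptotic problem for general $t$. The closest earlier result with exponential decay that we know is Ward's bound \cite{ward}, by which a binary code with all weights divisible by $2^t$ has rate at most $(t+1)2^{-t}$. Such a code has $d(\cC^{*t})\ge2$, but Ward's argument needs the congruence modulo $2^t$. In this paper, we prove exponential decay over every finite field from the minimum distance alone, and we find the exact exponent.

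Multiplicative codes are used for secret sharing and multiparty computation \cite{CC} and for the distillation of magic states \cite{BH,haah}. Schur products also appear in cryptanalysis, where a structured code is recognized by the small dimension of its square \cite{CGGOT}. This leads to an inverse problem, parallel to Freiman's problem in additive combinatorics: describe the codes with $\dim\cC^{*2}\le L\dim\cC$. The results in \cite{MZ}, and their function field counterparts in \cite{BCZ}, concern squares of minimal or nearly minimal dimension.

The two problems turn out to be linked. We prove an inverse theorem valid for every $L$, which is the analogue of Ruzsa's theorem \cite{ruzsa} for groups of bounded exponent. From it we deduce that a sufficiently dense set of $\F_q$-points can be cut into $q^j$ parallel linear sections which retain, on average, half of its rank. The bound on the rate then follows by induction on $t$.

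\subsection{Statement of results}
Call a code projective if the columns of a generator matrix are nonzero and pairwise non-proportional. Let $R_q(t)$ be the supremum of the rates of the projective codes $\cC$ over $\F_q$, of all lengths, with $d(\cC^{*t})\ge 2$.

\begin{theorem}[See section \ref{sec:main}]\label{thm:introRate}
Fix a prime power $q$.
\begin{enumerate}
\item One has $\lim_{t\to\infty}R_q(t)^{1/t}=q^{-1/(q-1)}$.
\item Every linear code $\cC\subseteq \F_q^n$ of dimension $k\geq 1$, projective or not, satisfies
\[\frac kn\le q^{-(1-o(1))t/(q-1)}+\frac1{d(\cC^{*t})}.\]
Here $o(1)$ depends only on $q$ and $t$, and tends to $0$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

For instance, if the minimum distance of the $t^{\text{th}}$ power tends to infinity along a family of binary codes, then the asymptotic rate of the family is at most $2^{-(1-o(1))t}$. The lower bound in part (1) comes from first order Reed--Muller codes. We do not construct families whose $t^{\text{th}}$ powers have linear distance, and we make no claim that the exponent is optimal for that smaller class.

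The inverse theorem is as follows.

\begin{theorem}[See section \ref{sec:squares}]\label{thm:introFreiman}
There is an absolute constant $c$ with the following property. Let $\cC$ be a projective code of dimension $k$ over $\F_q$, with $\dim\cC^{*2}\le Lk$ for some $L\ge1$. Let $0<\epsilon\le1/2$ and put $u=L/\epsilon$. Then $\cC$ has a subcode of dimension at least $(1-\epsilon)k$ that is supported on at most $q^{cu\log^2u}\,k$ coordinates.
\end{theorem}

Exponential dependence on $L$ cannot be avoided. The first order Reed--Muller code of length $q^m$ has $k=m+1$ and $L\le(m+2)/2$, while each of its nonzero words has weight at least $q^m/2$.

Section \ref{sec:main} contains two further consequences, each with an optimal leading constant. One is a Segre bound over $\F_q$ in which the degree is logarithmic instead of linear. The other is an exponential lower bound on the length of $t$-orthogonal matrices, per logical row.

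\section{Point sets}
In this section, we fix notation for finite sets of points and the spaces of functions that they carry.

\subsection{Generalities}
Let $p$ be the characteristic of $\F_q$ and let $\Omega$ be an algebraic closure of $\F_q$. For a finite set $X$, we write $\Omega^X$ for the algebra of functions $X\to\Omega$. Subspaces and dimensions are taken over $\Omega$. If $A,B\subseteq\Omega^X$ are subspaces, $AB$ denotes the span of the products $ab$. The powers $A^j$ are defined accordingly, with $A^0=\Omega$ the constants. For $Y\subseteq X$, the image of $A$ in $\Omega^Y$ is written $A|_Y$. The support of $A$ is the union of the supports of its elements. Because $\Omega$ is infinite, it is the support of a single element of $A$.

Now let $X\subseteq\Omega^m$ be finite. We write $C(X)\subseteq\Omega^X$ for the space of restrictions of polynomials of degree at most one. Thus $C(X)^t$ consists of the restrictions of the polynomials of degree at most $t$, and $C(X)|_Y=C(Y)$. The \emph{rank} of $X$ is
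\[\rk(X)=\dim C(X).\]
For nonempty $X$, this is one more than the dimension of the affine span. One has $\rk(Y\cup Y')\le\rk(Y)+\rk(Y')$. A set is \emph{independent} if it is affinely independent, and a \emph{basis} of $X$ is an independent subset of size $\rk(X)$.

We say $X$ is \emph{rational} if $X\subseteq\F_q^m$ for some $m$. A nonempty rational set of rank $r$ has at most $q^{r-1}$ points.

\subsection{Frobenius}
For $b\ge0$, the pointwise power map $u\mapsto u^{p^b}$ is a semilinear ring automorphism of $\Omega^X$. It carries a subspace $A$ to a subspace $A^{[b]}$ of the same dimension, and it commutes with products and restrictions. We write $\sigma(u)=u^q$. If $X$ is rational, then $C(X)$ is spanned by $\F_q$-valued functions, so $\sigma(C(X))=C(X)$.

\subsection{The Cayley--Bacharach condition}
A finite set $X\subseteq\Omega^m$ satisfies $\CB(t)$ if no element of $C(X)^t$ is supported at exactly one point. For rational $X$, it is equivalent to test this on polynomials with coefficients in $\F_q$. Define
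\[\theta_q(t)=\sup\left\{\frac{\rk(X)}{|X|}: X \text{ is nonempty, rational, and satisfies }\CB(t)\right\}.\]
The ambient dimension $m$ is unrestricted, and $\theta_q(t)\le1$.

\begin{lemma}\label{lem:CBsupport}
Suppose $X$ satisfies $\CB(t)$ and $g\in C(X)^a$ with $a\le t$. Then the support of $g$ satisfies $\CB(t-a)$.
\end{lemma}
\begin{proof}
If a polynomial $h$ of degree at most $t-a$ were nonzero at exactly one point of the support of $g$, then $gh\in C(X)^t$ would be supported at exactly one point.
\end{proof}

\section{General facts about interpolation and ranks}
In this section, we record the standard tools that the proofs require.

\subsection{Interpolation}
The next lemma is a crude form of the Segre bound \cite{NT}. The proof is Castelnuovo's argument with products of hyperplanes.

\begin{lemma}\label{lem:segre}
If $Z\subseteq\Omega^m$ is a union of $s$ independent sets, then $C(Z)^{2s}=\Omega^Z$.
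\end{lemma}
\begin{proof}
Fix $z\in Z$. It suffices to find, for every independent set $B$ with $z\notin B$, a polynomial of degree at most two that vanishes on $B$ and not at $z$. If $z$ is outside the affine span of $B$, degree one suffices. Otherwise $z$ is an affine combination of $B$ in a unique way. Pick $b\in B$ with nonzero coefficient. Then $z$ is outside the affine spans of both $B\setminus\{b\}$ and $\{b\}$, and we take a product of two polynomials of degree one.
\end{proof}

\begin{lemma}\label{lem:bases}
Let $Z\subseteq\Omega^m$ be finite and $s\ge1$.
\begin{enumerate}
\item There is $Z_0\subseteq Z$ with $|Z_0|\le\dim C(Z)^{2s}$ and $\rk(Z\setminus Z_0)\le|Z_0|/s$.
\item If $Z$ satisfies $\CB(2s+1)$, then $Z$ has $s$ pairwise disjoint bases.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i=1,\ldots,s$, let $B_i$ be a basis of $Z\setminus(B_1\cup\cdots\cup B_{i-1})$, and let $Z_0$ be the union of the $B_i$. Then
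\begin{equation}\label{eqn:greedy}
\rk(Z\setminus Z_0)\le|B_s|\le\cdots\le|B_1|=\rk(Z).
\end{equation}
By Lemma \ref{lem:segre}, $C(Z)^{2s}$ maps onto $\Omega^{Z_0}$. This gives the first part.

For the second, suppose $g\in C(Z)$ vanishes on $Z\setminus Z_0$. Its support satisfies $\CB(2s)$ by Lemma \ref{lem:CBsupport}, and is a union of $s$ independent sets. By Lemma \ref{lem:segre} the support is empty. Hence $\rk(Z\setminus Z_0)=\rk(Z)$, and equality holds throughout \eqref{eqn:greedy}.
\end{proof}

\subsection{Maps of maximal rank}
The following observation goes back to Flanders \cite{flanders} in the case of linear families.

\begin{lemma}\label{lem:tangent}
Let $M(\lambda)=M_0+\lambda M_1+\cdots+\lambda^iM_i$ be a polynomial family of linear maps between finite-dimensional $\Omega$-vector spaces. If $\rank M(\lambda)\le\rank M_0$ for all $\lambda\in\Omega$, then $M_1(\ker M_0)\subseteq\im M_0$.
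\end{lemma}
\begin{proof}
Let $M_0v_1,\ldots,M_0v_r$ be a basis of $\im M_0$, and suppose $M_0v=0$ but $M_1v\notin\im M_0$. The $r+1$ vectors $M(\lambda)v_1,\ldots,M(\lambda)v_r,\lambda^{-1}M(\lambda)v$ are polynomials in $\lambda$, and they are linearly independent at $\lambda=0$. They are therefore independent at some $\lambda\ne0$, where $\rank M(\lambda)>r$.
\end{proof}

\subsection{Multiplicities}
For a nonzero polynomial $D$ in $k$ variables over $\Omega$ and a point $u\in\Omega^k$, let $\mult(D,u)$ be the least degree of a monomial in the expansion of $D$ about $u$. The multiplicity Schwartz--Zippel lemma of Dvir--Kopparty--Saraf--Sudan \cite{DKSS} states that
\[\sum_{u\in S^k}\mult(D,u)\le\deg(D)\,|S|^{k-1}\]
for every finite $S\subseteq\Omega$. We use it through a standard consequence.

\begin{lemma}\label{lem:SZ}
Let $M(u)$ be a matrix of polynomials in $u=(u_1,\ldots,u_k)$, and let $D$ be a nonzero $\rho\times\rho$ minor of $M$. If $\F_Q\subseteq\Omega$, then there is $u\in\F_Q^k$ with $\rank M(u)\ge\rho-\deg(D)/Q$.
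\end{lemma}
\begin{proof}
Suppose the corresponding square submatrix has rank $\rho-\mu$ at $u$. After constant row operations, $\mu$ of its rows vanish at $u$, so $\mult(D,u)\ge\mu$. Some $u\in\F_Q^k$ has $\mult(D,u)\le\deg(D)/Q$.
\end{proof}

\section{Small squares}\label{sec:squares}
In this section, we prove the inverse theorem, together with a variant for the product of two different spaces.

\subsection{Covering}
We begin with a linear substitute for Ruzsa's covering argument \cite{ruzsa}. The inclusion it provides is exact, with no error term, and so it can be iterated.

\begin{lemma}\label{lem:cover}
Let $A,B\subseteq\Omega^X$ be subspaces.
\begin{enumerate}
\item There are elements $b_1,b_2,\ldots$ of $B$ and subspaces $A_1,A_2,\ldots$ of $A$ such that, with $W_0=0$ and $W_a=b_1A+\cdots+b_aA$, one has
\[A_aB\subseteq W_a\qquad\text{and}\qquad\dim A/A_a=\dim W_a/W_{a-1}.\]
\item For every integer $J\ge1$ there are subspaces $A'\subseteq A$ and $F\subseteq B$ with
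\[\dim A/A'\le\dim(AB)/J,\qquad\dim F\le J,\qquad A'B\subseteq FA.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Given $W_{a-1}$, choose $b_a\in B$ for which multiplication by $b_a$, as a map $A\to\Omega^X/W_{a-1}$, has maximal rank. Let $A_a$ be the kernel of this map. Its image is $W_a/W_{a-1}$. For $b\in B$, Lemma \ref{lem:tangent} applied to multiplication by $b_a+\lambda b$ gives $bA_a\subseteq W_a$. This proves the first part.

Since $W_J\subseteq AB$, some $a\le J$ has $\dim W_a/W_{a-1}\le\dim(AB)/J$. Take $A'=A_a$ and let $F$ be the span of $b_1,\ldots,b_a$.
\end{proof}

After passing to a suitable Frobenius-stable subspace, the codimension in Lemma \ref{lem:cover} decays geometrically. We choose the subspace by an extremal property, in the spirit of Petridis \cite{petridis} and of the Harder--Narasimhan filtration.

\begin{proposition}\label{prop:geometric}
Let $X$ be rational, $C=C(X)$ and $N=\dim C^2$. Let $\Lambda$ and $\ell$ be positive integers. There are subspaces $U\subseteq C_0\subseteq C$ and $F\subseteq C$ such that
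\begin{enumerate}
\item $\sigma(C_0)=C_0$ and $\dim C/C_0\le N/\Lambda$;
\item $\dim C_0/U\le2^{-\ell}N$;
\item $\dim F\le\Lambda\ell+1$ and $UC\subseteq FC$.
\end{enumerate}
\end{proposition}
\begin{proof}
For a subspace $A\subseteq C$, put $\phi(A)=\Lambda\dim A-\dim(AC)$. From $(A+A')C=AC+A'C$ and $(A\cap A')C\subseteq AC\cap A'C$, one gets
\[\phi(A+A')+\phi(A\cap A')\ge\phi(A)+\phi(A').\]
Thus the sum of two maximizers of $\phi$ is a maximizer, and there is a unique largest maximizer $C_0$. Because $\sigma(C)=C$, the function $\phi$ is $\sigma$-invariant, so $\sigma(C_0)=C_0$. The inequality $\phi(C_0)\ge\phi(C)$ gives $\Lambda\dim C/C_0\le N$.

Apply Lemma \ref{lem:cover}(1) with $A=C_0$ and $B=C$, and put $e_a=\dim(C_0C/W_a)$. Then $e_0\le N$ and $\dim C_0/A_a=e_{a-1}-e_a$. Using $A_aC\subseteq W_a$ and then $\phi(A_a)\le\phi(C_0)$, we obtain
\[e_a\le\dim(C_0C)-\dim(A_aC)\le\Lambda\dim C_0/A_a=\Lambda(e_{a-1}-e_a).\]
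Hence $e_a\le(1+1/\Lambda)^{-a}N$, and in particular $e_{\Lambda\ell}\le2^{-\ell}N$. Take $a=\Lambda\ell+1$, $U=A_a$, and $F$ the span of $b_1,\ldots,b_a$.
\end{proof}

\subsection{The inverse theorem}
The space $U$ of Proposition \ref{prop:geometric} has powers of polynomial growth. We will use Frobenius to find a slightly smaller space whose powers grow sublinearly, and then apply Lemma \ref{lem:bases}.

\begin{theorem}\label{thm:freiman}
There is an absolute constant $c_0$ with the following property. For every rational set $X$ and every integer $\Lambda\ge2$, there is $X_0\subseteq X$ with
\[|X_0|\le q^{c_0\Lambda\log^2\Lambda}\rk(X)\qquad\text{and}\qquad\rk(X\setminus X_0)\le\frac{5\dim C(X)^2}{\Lambda}.\]
\end{theorem}
\begin{proof}
Write $C=C(X)$, $k=\dim C$ and $N=\dim C^2$, so that $k\le N$. Let $\ell$ be the least positive integer with $2^\ell\ge\Lambda(\ell+1)(\Lambda\ell+2)$, and set
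\[r=(\ell+1)(\Lambda\ell+2),\qquad H=q^{(\ell+1)(\Lambda\ell+1)}.\]
Then $\ell=O(\log\Lambda)$ and $r=O(\Lambda\log^2\Lambda)$. Moreover $\Lambda r\le2^\ell$ and $2\Lambda H\le q^r$.

Let $C_0,U,F$ be given by Proposition \ref{prop:geometric}, and define
\[U_1=\bigcap_{a=0}^{r-1}\sigma^{-a}(U).\]
Each $\sigma^{-a}(U)$ is a subspace of $C_0$ of codimension at most $2^{-\ell}N$. Thus $\dim C_0/U_1\le r2^{-\ell}N\le N/\Lambda$. By Lemma \ref{lem:cover}(2) with $A=B=U_1$, there are subspaces $V,G\subseteq U_1$ with $\dim U_1/V\le N/\Lambda$, $\dim G\le\Lambda$ and $VU_1\subseteq GU_1$. Adding the three codimensions gives
\begin{equation}\label{eqn:codimV}
\dim C/V\le3N/\Lambda.
\end{equation}

\begin{claim}\label{claim:slow}
One has $\dim(\Omega+V)^{q^r}\le Hk$.
\end{claim}
\begin{proof}
Put $D=\Lambda r(q-1)$ and $P=\sum_{d=0}^DF^dC$. Since $D+1\le\Lambda rq\le q^{\ell+1}$, counting monomials in a basis of $F$ gives
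\[\dim P\le(D+1)^{\dim F}k\le Hk.\]
Iterating $UC\subseteq FC$ gives $U^dC\subseteq F^dC\subseteq P$ for $d\le D$.

In the same way, $V^{j+1}\subseteq V^jU_1\subseteq G^jU_1\subseteq G^jC$ for all $j\ge0$. Suppose $j<q^r$. The space $G^j$ is spanned by monomials $\prod_ig_i^{j_i}$ in a basis of $G$, with every $j_i<q^r$. Expanding $j_i$ in base $q$ writes $g_i^{j_i}$ as a product of at most $r(q-1)$ factors $\sigma^a(g_i)$ with $0\le a<r$. These factors lie in $U$, because $g_i\in U_1$. So each monomial is a product of at most $D$ elements of $U$, and $G^jC\subseteq P$. Thus $P$ contains $V,V^2,\ldots,V^{q^r}$. It also contains the constants, and the claim follows.
\end{proof}

A basis of $V$ defines a map $\pi:X\to\Omega^{\dim V}$. Let $Z$ be its image, which need not be rational. Pullback identifies $C(Z)^j$ with $(\Omega+V)^j$. Apply Lemma \ref{lem:bases}(1) with $s=\Lambda H$. Since $2s\le q^r$, Claim \ref{claim:slow} yields $Z_0\subseteq Z$ with
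\[|Z_0|\le Hk,\qquad\rk(Z\setminus Z_0)\le k/\Lambda\le N/\Lambda.\]

It remains to control the fibers of $\pi$. Let $Z_1$ be the set of $z\in Z$ with $\rk(\pi^{-1}(z))>\Lambda$, and let $z_1,\ldots,z_\nu$ be a basis of $Z_1$. There are $v_i\in\Omega+V\subseteq C$ with $v_i=\delta_{ij}$ on $\pi^{-1}(z_j)$. On the union of these $\nu$ fibers, the subspace $\sum_iv_iC$ of $C^2$ restricts to $\bigoplus_iC(\pi^{-1}(z_i))$. Hence $\rk(Z_1)=\nu\le N/\Lambda$.

Set $X_0=\pi^{-1}(Z_0\setminus Z_1)$. Each fiber in $X_0$ is a rational set of rank at most $\Lambda$, so $|X_0|\le q^{\Lambda}Hk\le q^{\Lambda+r}k$. Finally, by \eqref{eqn:codimV},
\[\rk(X\setminus X_0)\le\dim C/V+\rk(Z\setminus Z_0)+\rk(Z_1)\le5N/\Lambda.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:introFreiman}]
The columns of a generator matrix are distinct, and form a set $X\subseteq\F_q^k$ with $C(X)=\Omega+\cC\otimes\Omega$. Thus $\rk(X)\le2k$ and $\dim C(X)^2\le1+k+Lk\le3Lk$. Theorem \ref{thm:freiman} with $\Lambda=\lceil15u\rceil$ gives $X_0$ of the required size with $\rk(X\setminus X_0)\le\epsilon k$. The codewords that vanish on $X\setminus X_0$ form a subcode of codimension at most $\epsilon k$.
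\end{proof}

\subsection{Products of two spaces}
The following is the form in which Theorem \ref{thm:freiman} will be applied.

\begin{corollary}\label{cor:asym}
For every integer $M\ge1$ and every $\eta>0$ there is $\kappa=\kappa(q,M,\eta)>0$ with the following property. Let $X$ be a rational set, $k\ge\rk(X)$, and $E=C(X)^{[b]}$ for some $b\ge0$. Suppose $U,G\subseteq\Omega^X$ are subspaces with
\[\dim G\le M,\qquad U\subseteq G\,C(X),\qquad\dim(UE)\le Mk.\]
Then there is $X_0\subseteq X$ with $|X_0|\le\kappa k$ and $\dim U|_{X\setminus X_0}\le2\eta k$.
\end{corollary}
\begin{proof}
Let $J=\lceil M/\eta\rceil$. Lemma \ref{lem:cover}(2) gives $U'\subseteq U$ of codimension at most $\eta k$, and $F$ of dimension at most $J$, with $U'E\subseteq FU$. Then $U'E^2\subseteq F\,UE$ has dimension at most $JMk$.

Let $Y$ be the support of $U'$. Multiplication by an element of $U'$ with support $Y$ embeds $E^2|_Y$ in $U'E^2$. Since $E^2|_Y=(C(Y)^2)^{[b]}$, it follows that $\dim C(Y)^2\le JMk$. Apply Theorem \ref{thm:freiman} to $Y$, with $\Lambda=\max(2,\lceil5JM^2/\eta\rceil)$, and put $\kappa=q^{c_0\Lambda\log^2\Lambda}$. We obtain $X_0\subseteq Y$ with $|X_0|\le\kappa k$ and $\rk(Y\setminus X_0)\le\eta k/M$. Because $U'\subseteq G\,C(X)$,
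\[\dim U'|_{X\setminus X_0}=\dim U'|_{Y\setminus X_0}\le M\rk(Y\setminus X_0)\le\eta k.\]
Adding the codimension of $U'$ proves the corollary.
\end{proof}

\section{Linear sections}
In this section, we show that a rational set with many disjoint bases has parallel linear sections of large rank. We first work with a generic affine function, and then specialize it.

\subsection{Generic functions}
For $Y\subseteq X$, $h\in\Omega^X$ and $i\ge0$, write
\[W_i(h,Y)=C(Y)+hC(Y)+\cdots+h^iC(Y)\subseteq\Omega^Y,\]
where $h$ is understood to be restricted to $Y$. This space has dimension at most $(i+1)\rk(Y)$.

\begin{proposition}\label{prop:generic}
For every integer $Q\ge2$ there is an integer $K=K(q,Q)$ with the following property. If a rational set $X$ of rank $k$ has $K$ pairwise disjoint bases, then some $f\in C(X)$ satisfies
\[\dim W_{Q-1}(f,X)\ge\left(Q-\tfrac12\right)k.\]
\end{proposition}
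\begin{proof}
Put $\eta=2^{-Q}/12$, let $\kappa=\kappa(q,Q,\eta)$ be as in Corollary \ref{cor:asym}, and take $K=\lceil4\kappa Q^4/\eta\rceil$.

We first choose $f$. For $Y\subseteq X$ and $0\le i,b<Q$, let $w_{i,b}(Y)$ be the maximum of $\dim W_i(h,Y)$ over $h\in C(X)^{[b]}$. The map $f\mapsto f^{p^b}$ is a polynomial map from $C(X)$ onto $C(X)^{[b]}$. So the $f$ for which $f^{p^b}$ attains this maximum form a nonempty Zariski open subset of $C(X)$. There are finitely many triples $(i,b,Y)$, and we fix $f$ in all of these open sets. Write $f_b=f^{p^b}$.

Next we choose a subset of $X$. Each $w_{i,b}$ is monotone in $Y$, and $w=\sum_{i,b}w_{i,b}$ satisfies $w(X)\le Q^3k$. Let $Y\subseteq X$ minimize
\[w(Y)+\frac\eta\kappa|X\setminus Y|.\]
Comparison with $X$ gives $|X\setminus Y|\le\kappa Q^3k/\eta$. One of the $K$ disjoint bases has at most $|X\setminus Y|/K$ points outside $Y$, so
\begin{equation}\label{eqn:rankY}
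\rk(Y)\ge k-\frac k{4Q}.
\end{equation}
If $Y_0\subseteq Y$ and $|Y_0|\le\kappa k$, comparison with $Y\setminus Y_0$ gives $w(Y)-w(Y\setminus Y_0)\le\eta k$. Consequently,
\begin{equation}\label{eqn:stable}
\dim\{g\in W_i(f_b,Y): g|_{Y\setminus Y_0}=0\}=w_{i,b}(Y)-w_{i,b}(Y\setminus Y_0)\le\eta k.
\end{equation}

Let $R_{i,b}$ be the space of polynomials $P(T)=\sum_{a=0}^ic_aT^a$, with $c_a\in C(Y)$, such that $P(f_b)=0$ in $\Omega^Y$. Then
\begin{equation}\label{eqn:relations}
w_{i,b}(Y)=(i+1)\rk(Y)-\dim R_{i,b}.
\end{equation}
Write $P'$ for the derivative with respect to $T$.

\begin{claim}\label{claim:derivative}
For $0\le i,b<Q$, the space $U=\{P'(f_b):P\in R_{i,b}\}$ has dimension at most $3\eta k$.
\end{claim}
\begin{proof}
Let $h\in C(X)^{[b]}$. On polynomials of degree at most $i$ with coefficients in $C(Y)$, consider the family of maps $M(\lambda):P\mapsto P(f_b+\lambda h)$. Its rank is maximal at $\lambda=0$, by the choice of $f$, and its linear term is $P\mapsto hP'(f_b)$. Lemma \ref{lem:tangent} therefore gives
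\[U\,C(Y)^{[b]}\subseteq W_i(f_b,Y).\]
The right side has dimension at most $Qk$. It contains $U$, and it equals $G\,C(Y)$ for $G$ the span of $1,f_b,\ldots,f_b^i$. So Corollary \ref{cor:asym} applies to $Y$, and gives $Y_0\subseteq Y$ with $|Y_0|\le\kappa k$ and $\dim U|_{Y\setminus Y_0}\le2\eta k$. By \eqref{eqn:stable}, the kernel of $U\to U|_{Y\setminus Y_0}$ has dimension at most $\eta k$.
\end{proof}

Suppose now $i\ge1$ and $i+b<Q$. By Claim \ref{claim:derivative}, the $P\in R_{i,b}$ with $P'\in R_{i-1,b}$ form a subspace of codimension at most $3\eta k$. If $P\in R_{i,b}$ and $P'$ is the zero polynomial, then $P(T)=P_1(T^p)$ with $P_1\in R_{\lfloor i/p\rfloor,b+1}$. Hence
\[\dim R_{i,b}\le3\eta k+\dim R_{i-1,b}+\dim R_{\lfloor i/p\rfloor,b+1}.\]
We have $R_{0,b}=0$ and $\lfloor i/p\rfloor\le i-1$. Induction on $i$ gives $\dim R_{i,b}\le3\eta k(2^i-1)$ whenever $i+b<Q$. In particular $\dim R_{Q-1,0}\le k/4$. By \eqref{eqn:rankY} and \eqref{eqn:relations},
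\[\dim W_{Q-1}(f,X)\ge w_{Q-1,0}(Y)\ge Qk-\frac k4-\frac k4.\qedhere\]
\end{proof}

\subsection{Rational sections}
Specializing the generic function to one with values in $\F_Q$ costs a factor of two, whatever the value of $Q$.

\begin{theorem}\label{thm:sections}
Let $j\ge1$, $Q=q^j$ and $K=K(q,Q)$. Suppose $X\subseteq\F_q^m$ is nonempty and has $K$ pairwise disjoint bases. Then there is an affine map $\varphi:\F_q^m\to\F_q^j$ with
\[\sum_{y\in\F_q^j}\rk\left(X\cap\varphi^{-1}(y)\right)\ge\frac Q2\rk(X).\]
\end{theorem}
\begin{proof}
Let $k=\rk(X)$, and choose affine functions $c_1,\ldots,c_k$ with coefficients in $\F_q$ that restrict to a basis of $C(X)$. For $u\in\Omega^k$ put $f_u=\sum_lu_lc_l$. Let $M(u)$ be the matrix with rows indexed by $x\in X$, columns indexed by pairs $(a,l)$ with $0\le a<Q$ and $1\le l\le k$, and entries $f_u(x)^ac_l(x)$. Its column space is $W_{Q-1}(f_u,X)$.

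By Proposition \ref{prop:generic}, $M$ has a nonzero minor of size at least $(Q-\frac12)k$. The entries of column $(a,l)$ have degree at most $a$ in $u$, so this minor has degree at most $kQ(Q-1)/2$. Lemma \ref{lem:SZ} provides $u\in\F_Q^k$ with
\[\dim W_{Q-1}(f_u,X)\ge\left(Q-\frac12\right)k-\frac{(Q-1)k}2=\frac{Qk}2.\]
For this $u$, the function $f_u$ is an $\F_q$-affine map $\varphi:\F_q^m\to\F_Q\simeq\F_q^j$. It is constant on each set $X\cap\varphi^{-1}(y)$. Therefore $W_{Q-1}(f_u,X)\subseteq\bigoplus_yC(X\cap\varphi^{-1}(y))$, and the theorem follows.
\end{proof}

\section{Main theorems}\label{sec:main}
We can now determine the exponential order of $\theta_q(t)$ and translate the result to codes. Throughout, $q$ is fixed.

\subsection{The case of point sets}

\begin{theorem}\label{thm:CB}
One has $\lim_{t\to\infty}\theta_q(t)^{1/t}=q^{-1/(q-1)}$.
\end{theorem}
\begin{proof}
For the lower bound, let $m=\lfloor t/(q-1)\rfloor+1$. A polynomial of degree less than $m(q-1)$ sums to zero over $\F_q^m$, so $\F_q^m$ satisfies $\CB(t)$. Thus $\theta_q(t)\ge q^{-m}\ge q^{-1-t/(q-1)}$.

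For the upper bound, fix $j\ge1$. Put $Q=q^j$, $K=K(q,Q)$ and $t_0=\max(2K+1,j(q-1))$. Let $X\subseteq\F_q^m$ be nonempty and satisfy $\CB(t)$, with $t\ge t_0$. By Lemma \ref{lem:bases}(2), $X$ has $K$ disjoint bases. Let $\varphi=(\varphi_1,\ldots,\varphi_j)$ be given by Theorem \ref{thm:sections}. The set $X_y=X\cap\varphi^{-1}(y)$ is the support in $X$ of
\[\prod_{i=1}^j\left(1-(\varphi_i-y_i)^{q-1}\right).\]
By Lemma \ref{lem:CBsupport}, it satisfies $\CB(t-j(q-1))$. Hence
\[\frac Q2\rk(X)\le\sum_y\rk(X_y)\le\theta_q(t-j(q-1))\sum_y|X_y|=\theta_q(t-j(q-1))\,|X|.\]
This shows $\theta_q(t)\le2q^{-j}\theta_q(t-j(q-1))$ for all $t\ge t_0$. Iterating, and using $\theta_q\le1$, we get
\[\limsup_{t\to\infty}\theta_q(t)^{1/t}\le2^{1/(j(q-1))}q^{-1/(q-1)}.\]
Letting $j\to\infty$ completes the proof.
\end{proof}

As a consequence, the degree $2s$ in Lemma \ref{lem:segre} can be made logarithmic for rational sets.

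\begin{corollary}
Suppose $X\subseteq\F_q^m$ is a union of $s$ independent sets. Then every function on $X$ is the restriction of a polynomial of degree at most $(1+o(1))(q-1)\log_qs$, as $s\to\infty$, uniformly in $m$ and $X$.
\end{corollary}
\begin{proof}
Suppose $C(X)^t\ne\Omega^X$, and let $Y\subseteq X$ be minimal with $C(Y)^t\ne\Omega^Y$. For $y\in Y$, the space $C(Y)^t$ maps onto $\Omega^{Y\setminus\{y\}}$, so it cannot contain a function supported exactly at $y$. Thus $Y$ satisfies $\CB(t)$. Since $\rk(Y)\ge|Y|/s$, we have $\theta_q(t)\ge1/s$. By Theorem \ref{thm:CB}, this forces $t\le(1+o(1))(q-1)\log_qs$.
\end{proof}

The constant is optimal, because $\F_q^m$ is a union of $q^m$ points and requires degree $m(q-1)$.

\subsection{The case of codes}
The words of $\cC^{*t}$ are the evaluations of homogeneous forms of degree $t$ at the columns of a generator matrix. We pass from forms to arbitrary polynomials by taking a cone.

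\begin{proposition}\label{prop:codes}
Let $\cC\subseteq\F_q^n$ have dimension $k\ge1$, let $t\ge1$, and put $d=d(\cC^{*t})$. Then $k\le q\,\theta_q(t)\,n+n/d$. If $\cC$ is projective and $d\ge2$, then $k\le q\,\theta_q(t)\,n$.
\end{proposition}
\begin{proof}
Among the nonzero columns of a generator matrix, choose one representative of each proportionality class. Call a representative isolated if some form of degree $t$ is nonzero on it and zero on all the others. The class of an isolated representative has at least $d$ columns. So there are at most $n/d$ isolated representatives, and none if $\cC$ is projective and $d\ge2$.

Let $S\subseteq\F_q^k$ be the set of the remaining representatives. It suffices to show that the linear span of $S$ has dimension at most $q\,\theta_q(t)\,n$. Note that no form of degree $t$ is nonzero at exactly one point of $S$. Indeed, one could modify such a form to vanish at all the isolated representatives, without changing its values on $S$.

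Let $X=\{\lambda x:\lambda\in\F_q^\times,\ x\in S\}$. Suppose a polynomial $P$ over $\F_q$ of degree at most $t$, restricted to $X\cup\{0\}$, is supported at exactly one point $\lambda_0x$ of $X$. The polynomial
\[\widetilde P(v)=-\sum_{\lambda\in\F_q^\times}\lambda^{-t}P(\lambda v)\]
is nonzero at $x$ and zero on $S\setminus\{x\}$. It is the sum of the terms of $P$ whose degree is congruent to $t$ modulo $q-1$, and it has no constant term because $P(0)=0$. If a monomial involves $v_i$, multiplying it by $v_i^{q-1}$ does not change its values on $\F_q^k$. So $\widetilde P$ agrees on $\F_q^k$ with a form of degree $t$, which is a contradiction.

Thus an element of $C(X\cup\{0\})^t$ with one-point support must be supported at $0$. If there is no such element, $X\cup\{0\}$ satisfies $\CB(t)$. If there is one, subtracting multiples of it shows that $X$ satisfies $\CB(t)$. In either case the span of $S$ has dimension at most
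\[\rk(X)\le\theta_q(t)\left((q-1)n+1\right)\le q\,\theta_q(t)\,n.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:introRate}]
Both upper bounds follow from Proposition \ref{prop:codes} and Theorem \ref{thm:CB}. For the lower bound, let $m=\lfloor t/(q-1)\rfloor+1$ and let $\cC$ be the code of affine functions on $\F_q^m$. It is projective, and every word of $\cC^{*t}$ has coordinate sum zero. Hence $d(\cC^{*t})\ge2$ and $R_q(t)\ge q^{-1-t/(q-1)}$.
\end{proof}

\subsection{The case of $t$-orthogonal matrices}
A binary matrix is \emph{$t$-orthogonal} if, for $2\le s\le t$, the coordinatewise product of any $s$ distinct rows has even weight. For $t=3$ these are the triorthogonal matrices of Bravyi--Haah \cite{BH}; see \cite{haah} for higher levels. In the associated distillation protocol, the columns correspond to inputs and the rows of odd weight (the logical rows) to outputs. A single input error is always detected when every column has a nonzero entry in some row of even weight.

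\begin{corollary}
Suppose a $t$-orthogonal matrix has $n$ columns and $k\ge1$ rows of odd weight, and that every column has a nonzero entry in a row of even weight. Then $n\ge2^{(1-o(1))t}k$ as $t\to\infty$, uniformly in the matrix.
\end{corollary}
\begin{proof}
For each row of odd weight, append the unit column supported in that row. If $n+k$ is odd, append a zero column as well. Now every monomial of degree at most $t$ sums to zero over the columns. So the set $X$ of vectors that occur as a column an odd number of times satisfies $\CB(t)$. By hypothesis, the $k$ unit columns occur only once, and they lie in $X$. Therefore $k\le\rk(X)\le\theta_2(t)(n+k+1)$, and we conclude by Theorem \ref{thm:CB}.
\end{proof}

This exponent is optimal too. The matrix whose columns are the nonzero vectors of $\F_2^{t+1}$, with a row of ones added, satisfies the hypotheses with $k=1$ and $n=2^{t+1}-1$.

\end{document}
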